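\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{col}{COROLLARY}
\newtheorem{rmk}{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Uniform asymptotics of the Fredholm determinant of the confluent hypergeometric kernel with discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
The generating function of the confluent hypergeometric process on $n$ adjacent intervals of length of order $t$ is a Fredholm determinant depending on thinning parameters $\vec\gamma\in[0,1]^n$. Xu, Zhao and Zhao found its large $t$ asymptotics on compact subsets of $[0,1)^n$. We obtain the asymptotics uniformly on the closed cube $[0,1]^n$, with the constant factor and with relative error $\OO(t^{-c})$. Any number of the parameters may equal $1$, and the others may approach $1$ at arbitrary, unrelated rates. The proof uses an exact formula for the logarithm of the determinant as a Dirichlet energy, which splits into local contributions.

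\tableofcontents

\section{Introduction}

Near a Fisher--Hartwig singularity in the bulk of the spectrum, the rescaled eigenvalues of a large unitary invariant random matrix form a determinantal point process. Its kernel is
\[
K^{(\alpha,\beta)}(x,y)=\frac{|\Gamma(1+\alpha+\beta)|^2}{\pi\,\Gamma(1+2\alpha)^2}\,
\frac{\im\big(\mathbb A(x)\overline{\mathbb A(y)}\big)}{x-y},\qquad \alpha>-\tfrac12,\quad \beta\in i\R,
\]
where $\mathbb A(x)=|2x|^\alpha e^{-\frac{\pi i\beta}2\sgn x-ix}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;2ix)$. The case $\alpha=\beta=0$ is the sine kernel. Take $r_0<\dots<r_n$, one of which is $0$, and $\vec\gamma\in[0,1]^n$. We study
\begin{equation}
F=F(t\vec r,\vec\gamma;\alpha,\beta)=\det\Big(I-K^{(\alpha,\beta)}\sum_{k=0}^{n-1}\gamma_k\mathbf 1_{(tr_k,tr_{k+1})}\Big)
=\mathbb E\prod_{k=0}^{n-1}(1-\gamma_k)^{\#(tr_k,tr_{k+1})}.
\end{equation}

The closest earlier work is that of Xu, Zhao and Zhao \cite[Theorem 2]{XZZ}. They computed $\ln F$ up to $\OO(1/t)$ for $\vec\gamma$ in compact subsets of $[0,1)^n$, and left aside the case in which some $\gamma_k=1$. Several parts of the remaining range have been studied. Deift, Krasovsky and Vasilevska \cite{DKV} treated a symmetric gap. Xu, Zhang and Zhao \cite{XuZhangZhao} treated several gaps up to an undetermined constant, extending the sine kernel result of Deift, Its and Zhou \cite{DIZ}. For the sine kernel, Fahs and Krasovsky \cite{FK} found the constant for two gaps, and Charlier \cite{Ch} allowed one of the fixed parameters $\gamma_k$ to equal $1$. The passage $\gamma\to1$ for the sine kernel on one interval was considered by Dyson \cite{Dy} and analysed, regime by regime, by Bothner, Deift, Its and Krasovsky \cite{BDIK}.

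Here we prove one formula that holds uniformly on all of $[0,1]^n$, for every $n$. With several independent parameters, the spectrum can have many bands, new bands can be born, and a soft edge or a new band can meet a discontinuity. All these cases are covered.

\subsection{Main results}

Throughout, $\alpha,\beta$ are fixed and $\vec r$ ranges over a compact set on which the $r_k$ are distinct. We write $G$ for the Barnes function and $\zeta$ for the Riemann zeta function.

\paragraph{Equilibrium problem.}
Let $V_0(x)=\pi i\beta\sgn x$ and $V=V_0-\sum_k\ln(1-\gamma_k)\mathbf 1_{(r_k,r_{k+1})}$. At a jump we use the smaller one-sided value. Let $U$ be the largest subharmonic function on $\C$ with
\[
2U\le V\ \text{ on }\R,\qquad U(z)\le t|\im z|+\OO(1).
\]
Write $U=\im\phi$ with $\phi$ analytic in the upper half-plane $\C_+$, and put $d\mu=\pi^{-1}\re\phi'\,dx$. By Lemma \ref{lem:eq}, $\R\setminus\supp\mu$ consists of at most $n+1$ bounded \emph{gaps} $(e_j^-,e_j^+)$, and
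\begin{equation}\label{phi}
\phi'(z)^2=t^2\prod_j\frac{(z-x_j)^2}{(z-e_j^-)(z-e_j^+)},\qquad x_j\in[e_j^-,e_j^+].
\end{equation}
The function $\phi$ maps $\C_+$ conformally onto the region above a polygonal line. The support goes to horizontal sides and the gaps go to vertical sides, possibly with slits. A subscript $0$ refers to $V_0$; thus $\phi_0'^2=t^2-2i\beta t/z$ and $U_0(0)=-\pi|\beta|/2$. Put
\begin{equation}\label{energy}
\EE=\int_\R(U-U_0)\,d(\mu+\mu_0).
\end{equation}
The integrand has compact support.

\paragraph{Clusters.}
Call the $r_k$ and the $x_j$ \emph{marked points}. Let $K$ be large and $\delta$ small. By the pigeonhole principle we may choose
\[
\eta\in\{t^{-\delta K^{-i}}:0\le i\le 2n+1\}
\]
so that no distance between consecutive marked points lies in $(\eta^K,\eta)$. Joining consecutive points at distance at most $\eta^K$ gives the \emph{clusters}. Each cluster contains at most one $r_k$. We name a cluster by its \emph{centre} $p$, which is that $r_k$ if there is one, and any of its points otherwise. Put $a_p=\alpha$ if $p=0$, and $a_p=0$ otherwise. Write $\phi'^2=A_p(z)\prod(z-z_i)^{m_i}$, with the product over the zeros and poles in the cluster, and set
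\[
d_p=\sum m_i,\qquad \lambda_p=|A_p(p)|^{-1/(d_p+2)}.
\]

The centres divide $\R$ into intervals. Let $\Sigma$ be the closure of the union of those intervals which, outside the clusters, lie in $\supp\mu$. There are three kinds of cluster.
\begin{itemize}
\item A \emph{bulk point} is interior to $\Sigma$. It has $d_p=0$, and we put $\xi_p=0$.
\item An \emph{edge} is an endpoint of a component of $\Sigma$. Put $\xi_p=\frac14$ at left endpoints and $\xi_p=-\frac14$ at right endpoints. It is \emph{hard} if $d_p=-1$. Otherwise $d_p=1$, and the edge is \emph{critical} if $p$ is some $r_k$ and \emph{soft} if not.
\item An \emph{island} lies outside $\Sigma$ and has $d_p\in\{0,2\}$. It is \emph{empty} if it carries no mass of $\mu$.
\end{itemize}

Cut $\R$ at the midpoints of the intervals not in $\Sigma$. The bounded pieces are the \emph{cells} $I_i$. Each contains one island or one bounded component of $\Sigma$. Put $\nu_i=\mu(I_i)$ and $a_i=\alpha\mathbf 1_{I_i}(0)$. Given a real vector $\xi$ indexed by the cells, let $u$ be the function, harmonic off $\Sigma$ and the islands and bounded away from the islands, such that
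\begin{itemize}
\item $u=0$ on the unbounded components of $\Sigma$;
\item $u$ equals a constant $u_i$ on a bounded component $i$, with outward flux $2\pi\xi_i$;
\item $u=\xi_p\ln|z-p|+u_p+o(1)$ at an island $p$.
\end{itemize}
Define
\begin{equation}
Q(\xi)=-\sum_i\xi_iu_i,\qquad \theta=\sum_M e^{-Q(M)},
\end{equation}
where $M$ runs over the integer vectors that vanish on the islands.

\paragraph{Local factors.}
We attach a \emph{model} to every cluster $p$ other than an empty island. Take the part of the polygonal line that comes from a small interval around the cluster. Prolong a vertical end side to infinity. Prolong horizontal end sides (equally, if there are two) until the total width is $\pi(N+a_p)$, with $N$ a large integer, and continue them by downward rays. Let $\Phi$ map $\C_+$ conformally onto the region to the left of the resulting line, with $\Phi(\infty)=\infty$, and let $x_*\in\R$ correspond to $p$. By the Schwarz--Christoffel formula, after an increasing affine change of variable,
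\begin{equation}\label{Phi}
\Phi'(z)=-\frac i2q'(z)+i\int\frac{d\mu^\circ(x)}{z-x},\qquad d\mu^\circ=\frac1\pi\re\Phi'\,dx.
\end{equation}
Here $q=x^2$ if both rays point downward (the Gaussian case). Otherwise $q=\pm2x$ and $x_*=0$ (the Laguerre case). Put
\[
V^\circ=q+V(p\pm0)\ \text{ for }\pm(x-x_*)>0,\qquad w^\circ=|x-x_*|^{2a_p}e^{-V^\circ},
\]
except that in the Laguerre case $V^\circ=+\infty$ where $q<0$. Define $U^\circ$ and the constant $l$ by
\[
U^\circ(z)=\im\Phi(z)+\tfrac12\re q(z)=\int\ln|z-x|\,d\mu^\circ(x)+l .
\]
Then $2U^\circ\le V^\circ$, with equality on $\supp\mu^\circ$. So $\mu^\circ$ is the equilibrium measure of $V^\circ$. Its mass $\nu^\circ$ is $\nu_p$ for an island and $N+a_p$ otherwise. Its energy is $\EE^\circ=\int V^\circ d\mu^\circ-\iint\ln|x-y|\,d\mu^\circ d\mu^\circ$. With $D_N[w]=\det(\int x^{i+j}w\,dx)_{i,j=0}^{N-1}$ and $D_0=1$, put
\begin{equation}\label{Dhat}
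\widehat D_N=(2\pi)^{-N}D_N[w^\circ]\exp\big(\EE^\circ+2l(N+a_p-\nu^\circ)-2a_pU^\circ(x_*)\big).
\end{equation}
Let $a=a_p$ and, at a bulk point, $j=j_p=|V(p+0)-V(p-0)|/2\pi$. The local factor $\Lambda_p$ is
\begin{align}
\Lambda^{\rm b}(a,j)&=2^{a^2}j^{j^2}e^{-\frac32j^2+\pi aj}\,\frac{|G(1+a+ij)|^2}{G(1+2a)}&&\text{at a bulk point},\label{Lb}\\
\Lambda^{\rm h}(a)&=2^{1/24}e^{\frac32\zeta'(-1)}\frac{(2\pi)^a}{G(1+2a)}&&\text{at a hard edge},\label{Lh}\\
\Lambda^{\rm s}&=2^{1/8}e^{\frac12\zeta'(-1)}&&\text{at a soft edge},\label{Ls}\\
\Lambda^{\rm c}&=\frac1{\Lambda^{\rm s}}\lim_{N\to\infty}(8N)^{(1-2a^2)/12}\widehat D_N&&\text{at a critical edge}.\label{Lc}
\end{align}
At an island holding $N_p$ particles, $\Lambda_p=\widehat D_{N_p}$. At an empty island, $\Lambda_p=1$.

\begin{thm}\label{main}
Let $\alpha>-\frac12$, $\beta\in i\R$ and $n\ge1$. The limit \eqref{Lc} exists and is positive. There are $K,\delta,c>0$ such that, as $t\to+\infty$, uniformly for $\vec\gamma\in[0,1]^n$,
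\begin{equation}\label{eq:main}
F=\frac{e^{-\EE+2\alpha(U(0)-U_0(0))}}{\theta\;t^{\alpha^2}\Lambda^{\rm b}(\alpha,|\beta|)}
\prod_{\substack{p<p'\\ \rm edges}}|p-p'|^{2\xi_p\xi_{p'}}
\sum_N e^{-Q(\xi)}\prod_p\lambda_p^{\xi_p^2-a_p^2}\Lambda_p\;\big(1+\OO(t^{-c})\big).
\end{equation}
Here $\xi_i=N_i+a_i-\nu_i$ for each cell, and the last product is over all clusters. The sum is over the vectors $N$ of nonnegative integers, indexed by the cells, with $|N-\nu|\le(\ln t)^3$ and with $N_p=0$ at empty islands. The estimate is also uniform in $\vec r$ as above.
\end{thm}

\begin{rmk}
If there are no islands, Poisson summation turns $\theta^{-1}\sum_Ne^{-Q(\xi)}$ into a ratio of Riemann theta functions. A nonempty island with $d_p=0$, or without an $r_k$, has a classical model. An additive constant in $V^\circ$ does not affect $\widehat D_N$, and $2l=d\EE^\circ/d\nu^\circ$. So its factor is explicit:
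\begin{equation}\label{classical}
\begin{aligned}
D_N[e^{-x^2}]&=(2\pi)^{\frac N2}2^{-\frac{N^2}2}G(1+N),&\EE^\circ&=\tfrac12(\nu^\circ)^2\big(\tfrac32-\ln\tfrac{\nu^\circ}2\big),\\
D_N[x^{2a}e^{-2x}\mathbf 1_{x>0}]&=\frac{G(1+N)G(1+N+2a)}{2^{N(N+2a)}G(1+2a)},&\EE^\circ&=(\nu^\circ)^2\big(\tfrac32-\ln\tfrac{\nu^\circ}2\big).
\end{aligned}
\end{equation}
The other islands and the critical edges are described by Gaussian Hankel determinants with one Fisher--Hartwig singularity. For the relation between edge limits of these determinants and Painlev\'e XXXIV, see \cite{WXZ}.
\end{rmk}

\begin{rmk}
The exponent $c$ is small and has not been optimized. On compact subsets of $[0,1)^n$ the error estimate of \cite{XZZ} is sharper. We use the case $n=1$ of that result to identify $\Lambda^{\rm b}$.
\end{rmk}

\subsection{Applications}

Let $\vec\gamma\in[0,1]^n$ be fixed, and let $\Sigma$ be the closure of $\{V<\infty\}$. Let $\varphi$ be the function $\phi/t$ for the potential equal to $0$ on $\Sigma$ and $+\infty$ elsewhere. Let $v$ and $v_0$ be the bounded harmonic functions on $\C\setminus\Sigma$ and $\C\setminus\R$ with boundary values $V/2$ and $V_0/2$. If $0$ is interior to $\Sigma$, then $v(0)$ denotes the mean of the one-sided values. Below, $\sum'$ runs over the $r_k$ interior to $\Sigma$. Put
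\[
\mathcal D=\lim_{\epsilon\to0}\Big(\frac1\pi\iint\big(|\nabla v|^2-|\nabla v_0|^2\big)\,dA+\Big({\sum}'j_p^2-|\beta|^2\Big)\ln\epsilon\Big),
\]
where the integral is over $\C_+$ minus the discs $|z-r_k|<\epsilon$. Also put
\[
\mathcal G(a,j,s)=(a^2+j^2)\ln 2s+\ln\frac{|G(1+a+ij)|^2}{G(1+2a)}.
\]

\begin{col}\label{fixed}
For every fixed $\vec\gamma\in[0,1]^n$, as $t\to+\infty$,
\begin{align*}
\ln F={}&-\frac{t^2}\pi\int_\R\im\varphi\,dx-\frac t\pi\int_\R(V\varphi'\mathbf 1_\Sigma-V_0)\,dx+2\alpha\big(t\im\varphi(0)+v(0)\big)+\mathcal D\\
&+{\sum}'\mathcal G\big(a_p,j_p,t\varphi'(p)\big)-\mathcal G(\alpha,|\beta|,t)+\ln\Big(\frac1\theta\sum_Ne^{-Q(N+a-\nu)}\Big)\\
&+\sum_{p\in\partial\Sigma}\ln\Big(\big(t^2|\operatorname{Res}_p\varphi'^2|\big)^{a_p^2-\frac1{16}}\Lambda^{\rm h}(a_p)\Big)+2\sum_{\substack{p<p'\\ p,p'\in\partial\Sigma}}\xi_p\xi_{p'}\ln|p-p'|+o(1).
\end{align*}
All islands are empty, and $2\pi\nu_i$ may be taken to be the flux of $t\im\varphi+v$ out of the component $i$.
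\end{col}

For example, take $\vec r=(-1,0,1)$ and $\vec\gamma=(1,1)$. Then $\varphi=\sqrt{z^2-1}$, $v(0)=0$, $\mathcal D=|\beta|^2\ln2$ and $Q=\alpha^2\ln2$. We recover the formula of \cite{DKV}:
\[
F\sim\frac{2^{1/12}e^{3\zeta'(-1)}G(1+2\alpha)}{2^{2\alpha^2}|G(1+\alpha+\beta)|^2}\,t^{\beta^2-\alpha^2-1/4}e^{-t^2/2+2\alpha t}.
\]

The paper proceeds as follows. Section \ref{s2} writes $\ln F$ as the energy of one entry of a Riemann--Hilbert (RH) solution. Section \ref{s3} treats the models. In Section \ref{s4} we change $V$ by a constant on each cell, chosen to make the global parametrix elementary, and apply the Deift--Zhou method \cite{De}. Section \ref{s5} undoes this change by a deconvolution, which produces $\theta$.

Several ideas are borrowed. Sums over filling numbers come from \cite{BDE}; see also \cite{BG}. Finite Hankel models for a new band are used in \cite{BL}. The energy identity is a relative of the strong Szeg\H o theorem and of the sum rules in \cite{KS}.

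The constants $C,c>0$ may change from line to line. They do not depend on $t$, $\vec\gamma$, $K$ or $\delta$, except for the $c$ in \eqref{eq:main}. Implied constants in $\OO(\cdot)$ may depend on $K$ and $\delta$. Until the last step of the proof of Theorem \ref{main} we assume that all $\gamma_k<1$.

\section{RH problem and the energy identity}\label{s2}

\subsection{The equilibrium problem}

\begin{lem}\label{lem:eq}
For large $t$, formula \eqref{phi} holds and $\re\phi'>0$ in $\C_+$. A gap endpoint other than $x_j$ is one of the $r_k$. The function $\phi-\phi_0$ is analytic at infinity.
\end{lem}

\begin{proof}
By standard potential theory \cite{ST}, the upper envelope $U$ is subharmonic, satisfies the constraints, and is harmonic off the closed set $S=\{x:2U=V\}$. Since $U\ge U_0$, this set contains $\R\setminus[r_0-1,r_n+1]$. Reflection then gives the last assertion.

Off the support of its Riesz measure $\mu$, we have $U''(x)=-\int(x-y)^{-2}d\mu(y)<0$. Hence $S$ meets each interval of constancy of $V$ in a connected set. As $U$ is locally bounded, $\mu$ has no atoms. So $\supp\mu$ is a finite union of intervals. By upper semicontinuity $U$ is constant on each of them, and therefore $U$ is continuous on $\C$.

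By reflection, $\phi$ is analytic in $\sqrt{z-e}$ at each endpoint $e$, and $\phi'^2$ is rational and equal to $t^2$ at infinity. The harmonic function $\re\phi'$ has nonnegative boundary values, so it is positive in $\C_+$. Thus $\phi$ is univalent, $\phi'$ has no zero inside the support, and $\phi'$ behaves like $(z-e)^{\pm1/2}$ at endpoints. By strict concavity, $U'$ vanishes at exactly one point $x_j$ of each closed gap. This proves \eqref{phi}. At an endpoint other than $x_j$, $U$ increases into the gap, so $V$ jumps there.
\end{proof}

Every gap thus has an endpoint which is both a pole of $\phi'^2$ and some $r_k$, and no point is an endpoint of two gaps. Since a cluster contains at most one $r_k$, this gives the values of $d_p$ listed above. It also shows that hard and soft edges are single points, and that the polygonal line near a bulk point is one step of height $\pi j_p$.

Put $w=|x|^{2\alpha}e^{-V}$ and $g=i\phi+\alpha\ln z$. Let $Z$ be the set of marked points, and let $d(z)=\min(1,\operatorname{dist}(z,Z))$. The \emph{lenses} are the regions $x\in\supp\mu$, $0\le y<\frac12\operatorname{dist}(x,Z)$, and we continue $w$ analytically into them. From \eqref{phi},
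\begin{equation}\label{phibound}
ct\,d^C\le|\phi'|\le Ct\,d^{-1/2}.
\end{equation}
If $x$ lies in a gap, then $V-2U$ is nonnegative and monotone within distance $d(x)$ of $x$. Above the support, $U$ increases with $y$, and $\re\phi'\ge c|\phi'|$ for $y\le cd$. Hence
\begin{equation}\label{small}
|we^{-2g}|\le e^{-ctd^C(1+|z|)}\ \text{ on gaps},\qquad |e^{2g}/w|\le e^{-ctd^C(1+|z|)}\ \text{ on upper lens boundaries}.
\end{equation}

\subsection{RH problems for the determinants}

For a weight $w$ we consider matrices $Y=(y,\psi)$, with columns $y$ and $\psi$, which are analytic off $\R$ and satisfy
\begin{equation}\label{RH}
\det Y=1,\qquad \overline{Y(\bar z)}=Y(z),\qquad Y_+=Y_-\begin{pmatrix}1&2iw\\0&1\end{pmatrix}.
\end{equation}
Thus $y$ is real and entire, and $\im\psi_+=wy$. All formulas are written in $\overline{\C}_+$ and extended by reflection. Put $\mathcal L=\left(\begin{smallmatrix}1&0\\1/(2iw)&1\end{smallmatrix}\right)$ in the lenses and $\mathcal L=I$ elsewhere. We use two standard solutions, each up to a left factor in $SL_2(\R)$.

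\emph{Hankel case} \cite{De}. Let $\pi_N$ be the monic orthogonal polynomials and $h_N=\|\pi_N\|^2$. Then
\begin{equation}\label{FIK}
y=(\pi_N,\,-\pi\,\pi_{N-1}/h_{N-1})^T,\qquad \psi(z)=\frac1\pi\int\frac{y(x)w(x)}{x-z}\,dx.
\end{equation}
For $N=0$ the second row is $(0,1)$.

\emph{Fredholm case} (\cite{IIKS} and \cite[Sections 2.1, 2.2]{XZZ}). Let $w$ equal $w_0=|x|^{2\alpha}e^{-V_0}$ outside a compact set. Let $F[w]>0$ be the expectation of $\prod(w/w_0)(x_i/t)$ over the particles $x_i$. There is a solution of \eqref{RH} such that $Y\mathcal L^{-1}z^{(\alpha+\beta)\sigma_3}e^{itz\sigma_3}$ has an asymptotic series in $1/z$ in $\overline\C_+$. For $w_0$ it is the confluent hypergeometric parametrix times $z^{-\alpha\sigma_3}$, written in a real basis. In general this is multiplied on the left by the solution of the RH problem of \cite{IIKS}, which is analytic at infinity and equal to $I$ there.

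Let $\mathsf D$ denote $D_N[w]$ or $F[w]$, and let a dot denote a variation of $w$. In both cases
\begin{equation}\label{diff}
(\ln\mathsf D)^{\displaystyle\cdot}=\frac1\pi\int(y_1y_2'-y_1'y_2)\,\dot w\,dx,\qquad
\dot YY^{-1}=\frac1\pi\int\begin{pmatrix}-y_1y_2&y_1^2\\-y_2^2&y_1y_2\end{pmatrix}\frac{\dot w\,dx}{x-z}.
\end{equation}

\subsection{Differential identities}

In this subsection weights are smooth and positive. Later we apply the results after smoothing each weight very near its singular points, and then remove the smoothing. The determinants, and $Y$ away from these points, converge in this limit.

On $\R$ we have $\im(\psi_1\overline{\psi_2})=w>0$. The bounded function $y_2\psi_2$ has imaginary part $wy_2^2\ge0$ on $\R$. Hence $\psi_2$ has no zeros in $\overline\C_+$. Let $g$ be a \emph{reference function}: it is analytic in $\C_+$ and, apart from a term $a\ln(z-x_*)$, continuous up to $\R$ with locally finite Dirichlet integral. Put
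\[
m=\psi_1/\psi_2,\qquad \vartheta=\arg\psi_2,\qquad \kappa=\ln\psi_2-g,\qquad \Delta=2\re g-\ln w.
\]
Then
\begin{equation}\label{imm}
2\re\kappa+\Delta=-\ln\im m\quad\text{on }\R.
\end{equation}
For a domain $D$ symmetric about $\R$ define
\begin{equation}\label{W}
W_D=\frac1\pi\iint_{D\cap\C_+}|\kappa'|^2dA+\frac1\pi\int_{D\cap\R}\Delta\,d\vartheta,\qquad W=W_\C.
\end{equation}
If $x_*\in D$, we omit $|z-x_*|<\epsilon$ from the first integral, add $a^2\ln\epsilon$, and let $\epsilon\to0$.

\begin{pro}\label{local}
Let $D$ be a disc, $I=D\cap\R$, and let $\Gamma$ be its upper boundary arc, oriented counterclockwise. Let $E_s$ be a path of unimodular matrices, analytic on $\overline D$ and real on $I$, with $E_0=I$. Put $X=\dot E_sE_s^{-1}$. If $(E_sY)_{22}$ never vanishes on $\Gamma$, then for $E_sY$ we have $\dot\kappa=X_{22}+X_{21}m$ and
\begin{equation}\label{eq:local}
\pi\dot W_D=\big[\Delta X_{21}\im m\big]_{\partial I}-2\int_\Gamma\im\dot\kappa\,d\re\kappa-\im\int_\Gamma X_{21}\,dm.
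\end{equation}
\end{pro}

\begin{proof}
By the argument principle, $\psi_2$ stays free of zeros in $D\cap\C_+$. Green's formula and \eqref{imm} give
\[
\pi\dot W_D=-\int_I\ln\im m\,d\dot\vartheta+2\int_\Gamma\re\kappa\,d\im\dot\kappa,
\]
and $\dot\vartheta=X_{21}\im m$ on $I$. Integrate both terms by parts, and move $\int_IX_{21}\,dm$ to $\Gamma$ by Cauchy's theorem.
\end{proof}

\begin{pro}\label{global}
{\rm(i)} In the Fredholm case, let $W$ correspond to $w$ and $g=i\phi+\alpha\ln z$. Let $W_0$ correspond to $w_0$ and $g_0=i\phi_0+\alpha\ln z$. Then
\begin{equation}\label{FW}
\ln F[w]=-\EE+2\alpha(U(0)-U_0(0))+W_0-W.
\end{equation}
{\rm(ii)} For a model, take the reference function $g^\circ=i\Phi-\frac q2+a\ln(z-x_*)$. If the weight has Gaussian tails, then
\begin{equation}\label{DW}
-\ln\widehat D_N=\lim_{\rho\to\infty}\big(W_{\{|z|<\rho\}}-(N+a-\nu^\circ)^2\ln\rho\big).
\end{equation}
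Both formulas persist if $Y$ is multiplied on the left by $E\in SL_2(\R)$, with $E_{22}\ne0$ in case {\rm(ii)}.
\end{pro}

\begin{proof}
The last assertion follows from \eqref{eq:local} on large discs.

(i) Vary $w$ on a compact set, keeping $g$ fixed. Write $m=m_1+im_2$, and let $X=\dot YY^{-1}=\OO(1/z)$. As in the previous proof, with no contribution from infinity,
\[
\pi\dot W=\int\dot\vartheta\,\frac{dm_2}{m_2}-\int\frac{\dot w}w\,d\vartheta .
\]
From $\im\psi=wy$ we get
\begin{equation}\label{yy}
y_2^2=\frac{\sin^2\vartheta}{wm_2},\qquad \frac{y_1}{y_2}=m_1+m_2\cot\vartheta .
\end{equation}
By \eqref{diff} and \eqref{yy},
\[
\dot\vartheta=\im(X_{22}+X_{21}m)=\frac{\dot w}w\sin\vartheta\cos\vartheta+m_2\re X_{21}.
\]
Since $\int_\R X_{21}\,dm=0$, we have $\int\re X_{21}\,dm_2=\int\dot w\,y_2^2\,dm_1$. Therefore
\[
-\pi\dot W=\int\frac{\dot w}w\Big(\vartheta'-\frac{m_1'\sin^2\vartheta+m_2'\sin\vartheta\cos\vartheta}{m_2}\Big)dx=-\int\dot w\,y_2^2\Big(\frac{y_1}{y_2}\Big)'dx .
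\]
By \eqref{diff}, $\ln\mathsf D+W$ does not depend on $w$.

It remains to change the reference function from $g_0$ to $g$ for the weight $w_0$. Let $f=U-U_0$. The change adds $f$ to $\re\kappa$ and $-2f$ to $\Delta$. By Green's formula, $W$ increases by
\[
-\int f\,d(\mu-\mu_0)+2\int f\Big(\frac{d\vartheta}\pi-d\mu_0\Big)+2\alpha f(0)-\frac2\pi\int f\,d\vartheta=-\EE+2\alpha f(0).
\]
This proves \eqref{FW}.

(ii) Let $d\mu_\psi=d\vartheta/\pi$ for the solution \eqref{FIK}, so that $\ln\psi_2=-\int\ln(z-x)\,d\mu_\psi$. We claim that
\begin{equation}\label{exact}
\ln D_N[w]=N\ln2\pi+\iint\ln|x-y|\,d\mu_\psi d\mu_\psi+\int\ln w\,d\mu_\psi .
\end{equation}
For $w=\epsilon(1+x^2)^{-N}$ we have $\psi=(i\epsilon,1)^T(z+i)^{-N}$. Also $D_N=(2\pi\epsilon)^N2^{-N^2}$, since the Cayley transform gives the partition function of the circular unitary ensemble. The two integrals in \eqref{exact} equal $N^2\ln2$ and $N\ln\epsilon-2N^2\ln2$, so \eqref{exact} holds for this weight.

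The computation in (i) applies to $\epsilon(1+x^2)^{-N}+sw$, $0\le s\le1$, with $g=\frac12\ln\epsilon-N\ln(z+i)$. Here the moment of order $2N-1$ is a principal value. For this $g$, $-W$ is the right side of \eqref{exact} minus its value at $s=0$. So \eqref{exact} holds at $s=1$.

Now let $\epsilon\to0$, and denote this weight by $w_\epsilon$. The function $(z+i)^N\psi_2$ converges smoothly on $\overline\C_+\cup\{\infty\}$. Near infinity $\sin\vartheta=w_\epsilon y_2/|\psi_2|$, so dominated convergence applies to the last integral. This proves \eqref{exact}.

Finally, $\re g^\circ=-l-\int\ln|z-x|\,d(\mu^\circ-a\delta_{x_*})$. Insert $\ln w=2\re g^\circ-\Delta$ in \eqref{exact} and complete the square. The logarithmic energy of $\mu_\psi-\mu^\circ+a\delta_{x_*}$, without the self-energy of the atom, is the regularized Dirichlet integral in \eqref{DW}. Since $\EE^\circ=\iint\ln|x-y|\,d\mu^\circ d\mu^\circ+2l\nu^\circ$, the remaining constant is the one in \eqref{Dhat}.
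\end{proof}

A model has only one singular point. By \eqref{DW}, its $W_D$ therefore converges when the smoothing is removed, and we keep the same notation for the limit.

\section{Asymptotic analysis of the model problems}\label{s3}

\subsection{Normalization and polynomial bounds}

Let $T$ be a large integer and $\ell_1=T^{-\delta_1}$, with $\delta_1$ small and bounded away from $0$. Assume that the part of the polygonal line spanned by the cluster has length at most $T\ell_1^C$, with $C$ large. For an island let $|N-\nu^\circ|+2\le L\le T^{1/4}$. Otherwise take $N=T$ and $L=|a|+2$.

Dilate the variable so that $\Phi'^2=-T^2\prod(z-z_i)^{m_i}$. The marked points of the model are the $z_i$ and $x_*$. Let $H$ be their convex hull. There is at most one pole, and it is simple. So the image of an interval $I\subset H$ has length between
\[
cT|H|^{\deg q}(|I|/|H|)^C\quad\text{and}\quad CT|H|^{\deg q}(|I|/|H|)^{1/2}.
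\]
It follows that $H\subset[-C,C]$ and that the cluster has diameter at most $\ell_1$. The added corners are soft edges, at distance at least $c$ from the cluster and from each other. We count them as clusters too.

In the Laguerre case the jump of $V$ will be at least $CT$, with $C$ large. We then replace the value $V^\circ=+\infty$ by $q+V(p\pm0)+\Omega$. Here $\Omega\ge0$ is smooth, vanishes for $|x|\le1$, and equals $CTx^2$ for $|x|\ge2$. On that half-line $V^\circ-2U^\circ\ge T(1+|x|)$. By Lemma \ref{apriori}(a) below, $D_N$ changes by a factor $1+\OO(e^{-cT})$. Every model now has Gaussian tails and satisfies \eqref{small} with $T$ in place of $t$.

\begin{lem}\label{apriori}
Let $\mathcal B(z)=(T(2+|z|))^{CL}$, and let $\|\cdot\|$ be the norm of $L^2(w^\circ)$.
\begin{itemize}
\item[\rm(a)] If $\deg P\le N$, then $|P|\le\mathcal Be^{U^\circ}\|P\|$ on $\C$.
\item[\rm(b)] Some monic $P$ of degree $N$ satisfies $\mathcal B^{-1}\le|P|e^{l-U^\circ}\le\mathcal B$ on $\overline\C_+$. The same holds for degree $N-1$.
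\item[\rm(c)] $|\ln h_N+2l|\le CL\ln T$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $|\nabla U^\circ|\le CT(1+|z-x_*|^{-1/2})$.

(a) The set $S=\{V^\circ-2U^\circ\le1\}$ is bounded and contains an interval of length $T^{-C}$. Let $|P|e^{-U^\circ}$ attain its maximum $M$ over $S$ at $x_0$. The Green function of $\C\setminus S$ with pole at infinity is at most $C\ln(T(2+|z|))$. So the maximum principle gives $|P|\le\mathcal BMe^{U^\circ}$. By Cauchy's estimate, $|P|\ge|P(x_0)|/2$ within distance $T^{-CL}$ of $x_0$. Integrating on the side of $x_0$ where $V^\circ$ is smaller gives $\|P\|\ge T^{-CL}M$.

(b) Choose points of $H$ whose counting function is within $L$ of that of $\mu^\circ$. Shift them by $-iT^{-C}$ and take them as the zeros of $P$. Integration by parts gives the bound.

(c) The upper bound follows from (b) and \eqref{small}. The lower bound follows from (a) and Jensen's formula for $\pi_N$ on the circle $|z|=C$.
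\end{proof}

\subsection{Matching}

All outer parametrices have the form
\begin{equation}\label{Pi}
\Pi=B^{\sigma_3}M_0e^{-\hat g\sigma_3}\mathcal L,\qquad M_0=\begin{pmatrix}1/2&i\\ i/2&1\end{pmatrix},\qquad |B|=\prod_{\rm edges}|z-p|^{\xi_p}.
\end{equation}
Here $B$ is analytic in $\C_+$, with argument $0$ on $\Sigma$ and $\pi/4$ on $\R\setminus\Sigma$. Suppose that, outside the clusters,
\begin{equation}\label{res}
e^{2\re\hat g}=w\ \text{ on }\Sigma,\qquad \im\hat g\equiv\pi/4\pmod\pi\ \text{ on }\R\setminus\Sigma .
\end{equation}
Then $\Pi$ is real on $\R\setminus\Sigma$. On $\Sigma$ it has the jump \eqref{RH}, and its first column is $w^{-1/2}B^{\sigma_3}(\cos\im\hat g,\sin\im\hat g)^T$.

For a model which is not an island, $\Sigma$ is one interval. Since $\nu^\circ-a=N$ is an integer, \eqref{res} holds with $\hat g^\circ=g^\circ+i\cdot{\rm const}$. For an island, $\Sigma=\emptyset$ and $B=e^{\pi i/4}$. We then put $\xi=N+a-\nu^\circ$ and
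\begin{equation}\label{Hc}
\hat g^\circ=g^\circ-\xi\ln(z-x_*)-H^\circ+i\cdot{\rm const},\qquad H^\circ=H^\circ(N)=\tfrac12\ln(\ell_1/h_N)-l,
\end{equation}
with the constant chosen so that \eqref{res} holds. When $N=0$, any smaller value of $H^\circ$ is also allowed.

\begin{pro}\label{match}
After left multiplication by a constant in $SL_2(\R)$, the solution \eqref{FIK} for a model satisfies
\begin{equation}\label{eq:match}
Y^\circ=\Big(I+\OO\Big(\frac{L\ell_1^{1/16}}{1+|z|}\Big)\Big)\Pi^\circ
\end{equation}
at distance at least $\ell_1^{1/16}$ from the clusters. For an island,
\begin{equation}\label{Hbound}
|H^\circ(N)|\le C(1+|\xi|)\ln T,\qquad H^\circ(N)-H^\circ(N-1)\ge\ln\frac c{\ell_1}.
\end{equation}
\end{pro}

\begin{proof}
\emph{Islands.} Let $\deg P\le N$. By Lemma \ref{apriori}(a) and \eqref{small}, $|P|^2w^\circ/\|P\|^2$ is exponentially small for $|x-x_*|>2\ell_1$. Hence $\|(x-x_*)P\|\le C\ell_1\|P\|$. So the zeros of $\pi_N$ are within $C\ell_1$ of $x_*$, and $h_N\le C\ell_1^2h_{N-1}$. With Lemma \ref{apriori}(c), this gives \eqref{Hbound}.

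The function
\[
\ln\pi_N(z)-\int\ln(z-x)\,d\mu^\circ-(N-\nu^\circ)\ln(z-x_*)
\]
is analytic for $|z-x_*|>C\ell_1$ and vanishes at infinity. By Lemma \ref{apriori}, its real part is at most $CL\ln T$. By the Borel--Carath\'eodory inequality it is $\OO(L\ell_1\ln T/|z-x_*|)$.

Put $b=(\ell_1/h_N)^{1/2}$. The unimodular matrix $b^{\sigma_3}Y^\circ(b\pi_N)^{-\sigma_3}$ has $(1,1)$ entry $1$. Its off-diagonal entries are
\[
\frac{\ell_1}{\pi h_N}\int\frac{\pi_N^2w^\circ}{x-z}\,dx\qquad\text{and}\qquad-\frac{\pi h_N}{\ell_1h_{N-1}}\frac{\pi_{N-1}}{\pi_N}.
\]
Both are $\OO(\ell_1/|z-x_*|)$. For $N=0$ the second vanishes, so $b$ may be decreased. Multiplying by the real matrix $e^{\pi i\sigma_3/4}M_0e^{-\pi i\sigma_3/4}$ gives \eqref{eq:match}.

\emph{Other models.} As above, $h_N\le Ch_{N-1}$. After a diagonal normalization, $\int|y|^2w^\circ=2\pi(h_N/h_{N-1})^{1/2}\le C$. Let $R=Y^\circ(\Pi^\circ)^{-1}$. It has a real unimodular limit $R_\infty$ at infinity.

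Take $P$ of degree $N-1$ from Lemma \ref{apriori}(b). By orthogonality, $P\psi$ is the Cauchy transform of $Pyw^\circ/\pi$. Together with Lemma \ref{apriori}(a), this gives $R=\OO(T^C)$ for bounded $z$ at distance at least $2\ell_1$ from the centres. By \eqref{small}, the jumps of $R$ in that region and at infinity are exponentially small.

Apply Cauchy's formula outside the circles $|z-p|=2\ell_1$, and expand the Cauchy kernel on them to a sufficiently high order, depending on $\delta_1$. We get $R=R_*+\OO(T^{-2})$ at distance at least $\sqrt{\ell_1}$ from the centres. Here $R_*$ is rational of bounded degree, has poles only at the centres, and equals $R_\infty$ at infinity.

Let $J\subset\Sigma$ be an interval of length $r$ at distance $r$ from a centre $p$, where $\sqrt{\ell_1}\le r\le c$. On $J$,
\[
\sqrt{w^\circ}\,y=RB^{\sigma_3}(\cos\Theta,\sin\Theta)^T,\qquad r\Theta'\ge T^{1/2},\qquad r|\Theta''|\le C\Theta',
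\]
where $\Theta=\im\hat g^\circ$. Rescale $J$ to unit length. On rational functions of bounded degree with the given poles, all the usual norms are then uniformly equivalent. One integration by parts shows that the oscillating terms of $\int_J|y|^2w^\circ$ are negligible compared with $\int_J\|R_*B^{\sigma_3}\|^2$. Hence the latter integral is $\OO(1)$.

Since $|B^{\pm1}|\ge cr^{1/4}$ on $J$, we obtain $R_*=\OO(r^{-3/4})$ on $J$, and therefore on the circle $|z-p|=r$. Taking $r=\sqrt{\ell_1}$ shows that the polar part at $p$ is $\OO(\ell_1^{1/8}/|z-p|)$. Taking $r=c$ then gives $R_\infty=\OO(1)$. Multiplication by $R_\infty^{-1}$ proves \eqref{eq:match}.
\end{proof}

The error in \eqref{eq:match} is analytic up to smooth, exponentially small jumps. So it can be differentiated with the usual Cauchy bounds.

\section{Asymptotic analysis as $t\to+\infty$}\label{s4}

Choose $K_1,K_2,K_3$ successively large, put $K=K_1K_2K_3$, and then choose $\delta$ small. Set
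\[
L=\eta^{-K_1},\qquad \varrho=L^{-K_2},\qquad \ell=(2n+1)\eta^K,\qquad D_p=\{|z-p|<\varrho\}.
\]
Clusters have diameter at most $\ell$ and are at least $\eta$ apart. Fix a vector $N$ of nonnegative integers, vanishing at empty islands, such that $\xi=N+a-\nu$ satisfies $|\xi|\le2L$.

\subsection{Normalization and global parametrix}

We first estimate $Q$. Let $\xi'$ be the island part of $\xi$, and put $\bar u=u+\sum_{\rm islands}\xi_p\ln^+\frac{\eta}{4|z-p|}$. By Green's formula, $\frac1{2\pi}\iint_\C|\nabla\bar u|^2=Q(\xi)+|\xi'|^2\ln(4/\eta)$. We have
\begin{equation}\label{Qbound}
\frac{c|\xi|^2}{\ln(1/\eta)}\le Q(\xi)+|\xi'|^2\ln\frac4\eta\le C|\xi|^2\ln\frac1\eta,\qquad |u_i|\le C|\xi|\ln\frac1\eta .
\end{equation}
For the upper bound, compare with the same charges spread uniformly on the bounded components and on a unit segment of an unbounded one. For the lower bound, compute each flux by testing $\nabla\bar u$ against a logarithmic cutoff function of energy at most $C\ln(1/\eta)$. The last bound follows because $(u_i)=-Q\xi$, where $Q$ also denotes the symmetric matrix of the form.

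Let $\chi$ be the step function equal to $u_i$ on the cell of a bounded component $i$, and to $0$ outside the cells. Its values $\chi_p=\OO(L^2)$ on the island cells are chosen below. Let $Y$ be the Fredholm solution for the weight $we^{-2\chi}$. We smooth $\chi$ on intervals of length $\eta/10$ around the cuts. The analysis below is valid throughout this smoothing, and so \eqref{small} and \eqref{diff} show that it changes $\ln F$ by an exponentially small amount.

Let $h$ be analytic in $\C_+$ with $\re h=u$, and put $\hat g=g-h$. Across the cell $I_i$, $\im\hat g$ increases by
\begin{equation}\label{incr}
\pi(\nu_i-a_i+\xi_i)=\pi N_i .
\end{equation}
For a suitable imaginary constant in $h$, condition \eqref{res} therefore holds for the weight $we^{-2\chi}$. This defines the global parametrix $\Pi$ by \eqref{Pi}.

\subsection{Local parametrices}

Let $p$ be a cluster other than an empty island. By \eqref{phibound}, it spans a part of the polygonal line of length at most $Ct\sqrt\ell$, while the two adjacent sides have length at least $ct\eta^C$. In the Laguerre case $2U\le V$ shows that the jump of $V$ is also at least $ct\eta^C$. So Section \ref{s3} applies with $T=\lfloor t\eta^{C}\rfloor$, for a larger $C$, and with $\ell_1=\ell^c$.

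For a further large $C$, the image under $\phi$ of the upper half of $\{|z-p|<\eta^C\}$ has diameter much smaller than $T$. It therefore lies in $\Phi(\C_+)$. By reflection, $\tau=\Phi^{-1}\circ\phi$ is conformal on this disc and real on $\R$, with $\tau(p)=x_*$. The length estimates and Koebe's theorem give $\eta^C\le\tau'(p)\le\eta^{-C}$. Put
\[
f=\tfrac12q(\tau)+\alpha\ln z-a_p\ln(\tau-x_*)+i\cdot{\rm const},
\]
with the constant chosen so that $f$ is real on $\R$. Then $f$ is analytic on the disc, and
\begin{equation}\label{gauge}
w=e^{2f}\,w^\circ\circ\tau,\qquad g=g^\circ\circ\tau+f+i\cdot{\rm const}.
\end{equation}
We smooth $w$ and $w^\circ$ compatibly with \eqref{gauge}.

At an empty island take $\tau=z$, $x_*=p$, $\mu^\circ=0$, $l=0$ and $g^\circ=a_p\ln(z-p)$. Put $w^\circ=|x-p|^{2a_p}e^{2U-V}$ for $|x-p|<\eta/4$, and continue it by exponentially small Gaussian tails. Then \eqref{gauge} holds with a real analytic $f$. By \eqref{small}, $h_0\le t^{-c}$. So the case $N=0$ of \eqref{eq:match} holds for every $H^\circ\le c_0\ln t$, where $c_0>0$ does not depend on $K$ or $\delta$. Also \eqref{DW} holds with $\widehat D_0=1$. Unless stated otherwise, we take $H^\circ=0$.

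At each island put $H_p=H^\circ+\xi_p\ln\tau'(p)$, and choose $\chi_p$ with
\begin{equation}\label{chi}
|\chi_p-u_p+H_p|\le1 .
\end{equation}
Write $B^\circ$ and $\hat g^\circ$ for the model functions composed with $\tau$. On $D_p$ put
\[
\omega=\hat g^\circ+f-\chi-\hat g,\qquad B_s=B^\circ(B/B^\circ)^s,\qquad E_s=B_s^{\sigma_3}e^{s\omega\sigma_2}(B^\circ)^{-\sigma_3},\qquad 0\le s\le1,
\]
where $\sigma_2=M_0\sigma_3M_0^{-1}=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. Up to an imaginary constant, $\omega=h-\chi$; at an island one also subtracts $\xi_p\ln(\tau-x_*)+H^\circ$. We may change $\hat g^\circ$ by a multiple of $\pi i$. By \eqref{res} we can thus arrange the following.
\begin{itemize}
\item At a bulk point, $\omega$ is analytic, imaginary on $\R$, and $|\omega(p)|\le\pi$.
\item At an edge, $\omega$ is odd in $\sqrt{z-p}$, imaginary on $\Sigma$, and real on $\R\setminus\Sigma$.
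\item At an island, $\omega$ is analytic, real on $\R$, and $|\omega(p)|\le1$.
\end{itemize}
In each case $E_s$ is analytic on $\overline{D_p}$, real on $\R$, and $\OO(\varrho^{-C})$. Moreover $\omega-\omega(p)=\OO(L^C\sqrt\varrho)$. The local parametrix is
\[
P^{(p)}=E_1\,Y^\circ(\tau)\,e^{-(f-\chi)\sigma_3}.
\]
By construction, $E_1\Pi^\circ(\tau)e^{-(f-\chi)\sigma_3}=\Pi$ near $\partial D_p$. Here we move the lens boundaries of the model onto the images of ours, at an exponentially small cost.

\subsection{Final transformation}

Let $R=Y(P^{(p)})^{-1}$ in each $D_p$, and $R=Y\Pi^{-1}$ elsewhere. It has a real unimodular limit at infinity, which we normalize to $I$. By \eqref{small}, its jumps on the gaps and the lens boundaries are exponentially close to $I$, because $t\varrho^C\gg L^2$. By Proposition \ref{match}, its jumps on the circles are $I+\OO(\ell^c\varrho^{-C})$. The small norm theorem \cite{De} gives
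\begin{equation}\label{R}
R=I+\OO\Big(\frac{\ell^c\varrho^{-C}}{1+|z|}\Big),\qquad R'=\OO\Big(\frac{\ell^c\varrho^{-C}}{1+|z|^2}\Big).
\end{equation}
For large $K_3$, these errors are smaller than any prescribed power of $\varrho$.

\subsection{Evaluation of the energy}

For the weight $we^{-2\chi}$ we have $\Delta=V-2U+2\chi$ away from the smoothed singular points. On the gaps outside the discs, $\sin\vartheta=we^{-2\chi}y_2/|\psi_2|$, and so $\vartheta'=\OO(t^Ce^{CL^2+2U-V})$. Hence $\int(V-2U)\,d\vartheta$ is exponentially small outside the discs. Also $\vartheta$ is exponentially close to $\pi\Z$ near the cuts. By \eqref{incr}, the term $2\chi$ therefore contributes $2\chi\cdot N$ to $W$, up to an exponentially small error. From now on $W_{D_p}$ is taken without this term.

Outside the discs, $\kappa=-\ln B-h$ up to the errors \eqref{R}. We compute its Dirichlet integral by Green's formula. The function $\ln|B|$ has zero normal derivative on $\R$ away from the edges. So the cross term is, up to $\OO(L^C\sqrt\varrho)$, a multiple of $\sum_{\rm edges}\xi_pu(p)$. This sum vanishes, because $u$ is constant on each component of $\Sigma$ and zero on the unbounded ones. The terms coming from $h$ and $\ln B$ give
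\[
Q(\xi)-2\sum_{p<p'\ \rm edges}\xi_p\xi_{p'}\ln|p-p'|-\sum_p\xi_p^2\ln\varrho+\OO(L^C\sqrt\varrho).
\]
Define the \emph{local term}
\[
\mathcal W_p=W_{D_p}-\xi_p^2\ln\varrho+(\xi_p^2-a_p^2)\ln\lambda_p .
\]
For large $K_2$ we obtain
\begin{equation}\label{split}
W=2\chi\cdot N+Q(\xi)-2\sum_{p<p'\ \rm edges}\xi_p\xi_{p'}\ln|p-p'|+\sum_p\big(\mathcal W_p-(\xi_p^2-a_p^2)\ln\lambda_p\big)+\OO(1/L).
\end{equation}
By Proposition \ref{match}, the same formula holds with $\chi=Q=0$ for every model which is not an island.

\begin{lem}\label{compare}
The local term $\mathcal W_p$ differs from the corresponding local term of its model by $\OO(1/L)$.
\end{lem}

\begin{proof}
By \eqref{gauge} and conformal invariance, the energy of $Y^\circ(\tau)e^{-(f-\chi)\sigma_3}$ on $D_p$ equals $W^\circ_{\tau(D_p)}-a_p^2\ln\tau'(p)$. Replacing $\tau(D_p)$ by the disc of radius $\tau'(p)\varrho$ costs $\OO(L^C\varrho)$. From $\phi'=\tau'\,\Phi'(\tau)$ we get $\lambda^\circ_{x_*}=\tau'(p)\lambda_p(1+\OO(\ell\eta^{-C}))$; at an empty island $\lambda_p$ has exponent zero and plays no role. So the terms $\ln\tau'(p)$ cancel in $\mathcal W_p$.

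It remains to multiply by $E_1$ and then by $R$. Apply Proposition \ref{local} to $E_s$. On the arc $\Gamma$, up to errors of the size \eqref{R},
\[
\kappa=-\ln B_s-s\omega+\hat g^\circ-g^\circ\circ\tau+{\rm const},\qquad m=iB_s^2,\qquad X_{21}m=-\omega .
\]
The endpoint term in \eqref{eq:local} vanishes on $\Sigma$, and is exponentially small on gaps by \eqref{imm}. Since $|z-p|$ is constant on $\Gamma$, the variation of $\re\kappa$ there is $\OO(L^C\sqrt\varrho)$. Also $\im\dot\kappa=\OO(1)$. In the last term $X_{21}\,dm=-2\omega\,dB_s/B_s$. At an edge $\omega=\OO(L^C\sqrt\varrho)$, and at other clusters the variation of $\ln B_s$ is $\OO(L^C\varrho)$. Hence $\dot W_{D_p}=\OO(L^C\sqrt\varrho)$. The path $\exp(s\ln R)$ is handled directly by \eqref{eq:local} and \eqref{R}.
\end{proof}

\subsection{The local constants}

Local terms are invariant under dilations, so we return to the normalization \eqref{Phi}. For a nonempty island $\lambda^\circ=1$. By \eqref{DW} and \eqref{eq:match}, at every island $e^{-\mathcal W_p}=\widehat D_{N_p}(1+\OO(1/L))$.

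Consider now any other cluster. The proof of Lemma \ref{compare} uses only the local agreement of the polygonal lines and weights, together with the matching estimates. It therefore also compares two models of sizes $N\le N'\le2N$ at a common cluster, when $N\ge T$. In this comparison $h=\chi=0$, and $L,\varrho,\ell_1$ are replaced by the same powers of $N$ as they are of $T$. The errors are summable over dyadic $N$, with sum $\OO(1/L)$.

Thus, at bulk points and at soft and critical edges, $e^{-\mathcal W_p}$ is within a factor $1+\OO(1/L)$ of a positive limit as $N\to\infty$. This limit depends only on $a_p$, the jump of $V$, and the local part of the polygonal line with its marked point. We identify it from \eqref{DW} and \eqref{split}, which give for a model
\begin{equation}\label{calib}
\widehat D_N=|\Sigma|^{-1/8}\prod_p\lambda_p^{\xi_p^2-a_p^2}e^{-\mathcal W_p}\,(1+o(1)).
\end{equation}
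Here $|\Sigma|$ is the length of its band, and the error is $\OO(1/L)$ when $N\ge T$.

\emph{Edges.} For the weight $e^{-x^2}$, \eqref{classical} gives $\widehat D_N\sim N^{-1/12}e^{\zeta'(-1)}$. Also $|\Sigma|=(8N)^{1/2}$ and $\lambda=(8N)^{-1/6}$. So the limits at the two soft edges have product $(\Lambda^{\rm s})^2$. Write them as $\Lambda^{\rm s}b$ at the left edge and $\Lambda^{\rm s}/b$ at the right edge.

For a critical edge, $|\Sigma|$ and $\lambda$ have the same asymptotics. So \eqref{calib} proves that the limit \eqref{Lc} exists, uniformly in the size of the jump. The limit of $e^{-\mathcal W_p}$ is $\Lambda^{\rm c}b^{\pm1}$, with the upper sign at a left edge.

For a hard edge take $N=T$ and $\nu^\circ=T+a$. By \eqref{classical},
\[
\widehat D_N=\frac{(2\pi)^a2^{a^2}e^{2\zeta'(-1)}}{G(1+2a)}(\nu^\circ)^{a^2-1/6}\big(1+\OO(1/T)\big).
\]
Here $|\Sigma|=2\nu^\circ$, and $\lambda$ equals $(2\nu^\circ)^{-1}$ at the hard edge and $(2\nu^\circ)^{1/3}$ at the soft edge. This gives $e^{-\mathcal W_p}=\Lambda^{\rm h}(a)b^{\pm1}(1+\OO(1/L))$.

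There are equally many left and right edges, so $b$ cancels from \eqref{split}.

\emph{Bulk points.} Denote the limit by $\Lambda(a,j)$. By \eqref{calib} and the reflection $x\mapsto-x$, it does not depend on the sign of the jump. Krasovsky \cite[Theorem 1]{Kr} proved that
\[
\frac{D_N[|x|^{2a}e^{-x^2}]}{D_N[e^{-x^2}]}\sim2^{2a^2}\frac{G(1+a)^2}{G(1+2a)}\Big(\frac N2\Big)^{aN+a^2}e^{-aN}.
\]
With $\lambda\sim(2N)^{-1/2}$ at the origin, \eqref{calib} gives $\Lambda(a,0)=\Lambda^{\rm b}(a,0)$.

Next take $\vec r=(0,1)$, $\beta=0$ and $1-\gamma_0=e^{-2\pi j}$, with $j>0$ fixed. By \cite[Theorem 2]{XZZ},
\[
\ln F=-2jt+2j^2\ln2t+\pi\alpha j+\ln\frac{|G(1+\alpha+ij)G(1+ij)|^2}{G(1+\alpha)^2}+\OO(1/t).
\]
In this case $\phi'^2=t^2\frac{(z-e)(z-1+e)}{z(z-1)}$, with $e=2j/t+\OO(t^{-2})$. The mass of $(0,1)$ is $\frac t\pi(\mathbf E-k'^2\mathbf K)$, in terms of complete elliptic integrals of modulus $k=1-2e$. Their expansions at $k=1$ give
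\[
\mu((0,1))=\frac t\pi-\frac{2j}\pi\Big(\ln\frac{2t}j+1\Big)+o(1).
\]
Moreover $\int U\,d\mu_0=jt-j^2+o(1)$. Hence
\begin{equation}\label{example}
\EE=2jt-2j^2\Big(\ln\frac{2t}j+\frac32\Big)+o(1).
\end{equation}
By \eqref{FW} and \eqref{split}, $F\sim e^{-\EE}\Lambda(\alpha,j)\Lambda(0,j)/\Lambda(\alpha,0)$. Comparing the two expansions, first for $\alpha=0$ and then in general, gives $\Lambda=\Lambda^{\rm b}$.

The analysis also applies to $w_0$, with the single cluster $\{0,2i\beta/t\}$. It gives $e^{-W_0}=t^{\alpha^2}\Lambda^{\rm b}(\alpha,|\beta|)(1+\OO(1/L))$.

Let $Z(M)\ge0$ be the part of the expectation $F$ that comes from configurations with $M_i$ particles in each $tI_i$. Write the right side of \eqref{eq:main}, without the error, as $\theta^{-1}\sum_NZ^*(N)$. Since $F[we^{-2\chi}]=\sum_MZ(M)e^{-2\chi\cdot M}$, formulas \eqref{FW} and \eqref{split} prove the following.

\begin{pro}\label{tilt}
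For $|\xi|\le2L$ and $\chi$ as above, with \eqref{chi} at the islands,
\begin{equation}\label{eq:tilt}
\sum_MZ(M)e^{-2\chi\cdot(M-N)}=Z^*(N)\big(1+\OO(1/L)\big).
\end{equation}
\end{pro}

\section{Proof of main results}\label{s5}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: island counts.} Take $\chi_p=u_p-H_p$, and regard the terms in \eqref{eq:tilt} as weights of a probability distribution for $M$. The formula also holds with $\chi_p\pm1$ in place of $\chi_p$. Therefore $\cosh2(M_p-N_p)$ has mean $1+\OO(1/L)$, and $M_p=N_p$ with probability $1-\OO(1/L)$. So \eqref{eq:tilt} remains true when the sum is restricted to $M_p=N_p$ at all islands.

\emph{Step 2: deconvolution.} Fix the island counts within $(\ln t)^3$ of their masses. The remaining counts range over a lattice $\Z^s$. On it $\chi=-Q\xi$, so
\[
Z^*(M)e^{-2\chi\cdot(M-N)}=Z^*(N)\,k(M-N),\qquad k=e^{-Q}.
\]
The nonnegative function $z=Z/Z^*$ thus satisfies
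\begin{equation}\label{conv}
(z*k)(N)=1+\OO(1/L)\qquad\text{for }|\xi(N)|\le2L .
\end{equation}
In particular $z\le2$ in this range.

Let $|\xi(N)|\le L/2$ and $|\xi(M)|>L$. Choose a lattice point $N^*$ nearest to the point of the segment $[N,M]$ at distance $L/4$ from $N$. By \eqref{Qbound}, $Q(M-N)\ge Q(M-N^*)+L$. Applying \eqref{conv} at each $N^*$ shows that all such $M$ contribute $\OO(L^se^{-L})$ to $(z*k)(N)$. Put $\tilde z=z\mathbf 1_{|\xi|\le L}$. Then $\tilde z*k-1$ is $\OO(1/L)$ for $|\xi|\le L/2$, and $\OO(\theta)$ everywhere.

By Poisson summation and \eqref{Qbound}, with $Q$ restricted to $\R^s$,
\[
\hat k(x)=\sum_Mk(M)e^{2\pi iM\cdot x}=\det(Q/\pi)^{-1/2}\sum_Me^{-\pi^2Q^{-1}(M-x)}\ge\eta^C .
\]
The derivatives of $\hat k$ of order at most $s+1$ are $\OO(1/\eta)$. Hence the Fourier coefficients of $1/\hat k$ are $\OO(\eta^{-C}(1+|M|)^{-s-1})$. They form the convolution inverse of $k$, and their sum is $1/\hat k(0)=1/\theta$. For $|\xi(N)|\le L/4$ and large $K_1$ we conclude that
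\begin{equation}\label{llt}
\theta Z(N)=Z^*(N)\big(1+\OO(\eta^{-C}/L)\big)=Z^*(N)\big(1+\OO(\eta)\big).
\end{equation}

\emph{Step 3: tails.} By \eqref{Hbound}, at a nonempty island
\begin{equation}\label{Hp}
|H_p(N_p)|\le C(1+|\xi_p|)\ln t,\qquad H_p(N_p)-H_p(N_p-1)\ge c\ln(1/\ell).
\end{equation}
With \eqref{Qbound}, this shows that the vector $\chi=\chi(N)$ of Step 1 satisfies
\[
|\chi|\le C(1+|\xi|)\ln t,\qquad -\chi\cdot\xi\ge\frac{c|\xi|^2}{\ln t}-C(1+|\xi|)\ln t .
\]
Let $M$ vanish at the empty islands, with $|M-\nu|>(\ln t)^3$. Choose a lattice point $N$ nearest to the point of $[\nu,M]$ at distance $\frac12(\ln t)^3$ from $\nu$. The last two bounds give $-\chi(N)\cdot(M-N)\ge(\ln t)^3$. By \eqref{eq:tilt}, the sum of $Z(M)$ over all such $M$ is at most $2e^{-2(\ln t)^3}\sum_NZ^*(N)$.

Together with \eqref{llt}, this proves \eqref{eq:main}, with error $\OO(\eta)$, for the part of $F$ in which the cells of empty islands contain no particle.

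\emph{Step 4: empty islands.} Suppose that $\chi$ vanishes on the cells of the empty islands. Let $\rho(\chi)\ge1$ be the ratio of $F[we^{-2\chi}]$ to the same expectation with the weight set to zero on those cells. We must show that $\rho(0)=1+\OO(1/L)$.

The weighted process is determinantal, with a real symmetric kernel $\widetilde K$. So for $i\ne j$,
\[
\partial_{\chi_i}\partial_{\chi_j}\ln F[we^{-2\chi}]=-4\int_{I_i}\int_{I_j}\widetilde K(x,y)^2\,dx\,dy\le0 .
\]
Hence $\rho$ increases with each $\chi_i$. By Step 1, it suffices to find one $N$ for which Proposition \ref{tilt} allows a vector $\chi\ge0$ that vanishes at the empty islands.

Put $A=\lceil C\ln t/\ln(1/\ell)\rceil$ with $C$ large. At islands take $N_p=\max(0,\lfloor\nu_p\rfloor-A)$. On bounded components take $\xi_j\in(-|\alpha|-1,-|\alpha|]$. By \eqref{Qbound}, $|u_i|\le CA\ln(1/\eta)$. We check each kind of cell.
\begin{itemize}
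\item For a bounded component $j$, the maximum principle gives $0\le Q_{ji}\le Q_{jj}$. The positive charges total at most $|\alpha|$. So $\chi_j=u_j\ge Q_{jj}(-\xi_j-|\alpha|)\ge0$.
\item If $N_p>0$, then \eqref{Hp} gives $H_p\le-cA\ln(1/\ell)$. So $\chi_p=u_p-H_p\ge0$ for large $K$.
\item At a nonempty island with $N_p=0$, we may decrease $H_p$ until $\chi_p\ge0$.
\item At an empty island, $u_p\le CA\ln(1/\eta)\le c_0\ln t$ for large $K$ and small $\delta$. So $H_p=u_p$ is allowed, and $\chi_p=0$.
\end{itemize}
This proves \eqref{eq:main} on $[0,1)^n$, with error $\OO(\eta)$. Note that $\eta\le t^{-c}$ for $c=\delta K^{-2n-1}$.

\emph{Step 5: the faces $\gamma_k=1$.} On $[r_0,r_n]$ we have $U\le Ct$. So, for fixed $t$, the function $U$ does not depend on $\gamma_k$ once $\gamma_k$ is close enough to $1$. The determinant $F$ and the factors $\widehat D_N$ are continuous as $\gamma_k\to1$. So is \eqref{Lc}, because that limit is uniform in the jump. Our estimates are uniform on $[0,1)^n$, and hence they extend to $[0,1]^n$. \hfill$\square$

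\subsection{Proof of Corollary \ref{fixed}}

By the definition of $U$, we have $U-t\im\varphi=\OO(1)$, so $\phi'/t\to\varphi'$ in $\C_+$. By Lemma \ref{lem:eq}, for large $t$ the gaps of $\mu$ are of two kinds. First, there are the gaps of $\Sigma$, with hard edges. Second, there is one gap of length $\sim2j_p/(t\varphi'(p))$ at each jump interior to $\Sigma$. The bounded function $U-t\im\varphi-v$ is harmonic off $\Sigma$ and vanishes on $\Sigma$ outside these short gaps. So it is $o(1)$ away from them.

This identifies $\nu_i$ and $\lambda_p$. It also identifies $U(0)$, unless $0$ is a bulk point. In that case $2U(0)+\pi j_0=2v(0)$, where $j_0$ refers to the origin. It remains to expand $\EE$.

Write $\EE(U_1,U_2)=\int(U_1-U_2)\,d(\mu_1+\mu_2)$. By Green's formula, $\EE(U_1,U_2)+\EE(U_2,U_3)=\EE(U_1,U_3)$. Smooth each jump of $V$ interior to $\Sigma$ by a fixed odd profile, on the scale $1/(t\varphi'(p))$. Let $\tilde v$ be the corresponding harmonic function and $\widetilde U=t\im\varphi+\tilde v$. Define $\tilde v_0$ and $\widetilde U_0$ in the same way.

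The integrals $\EE(U,\widetilde U)$ and $\EE(U_0,\widetilde U_0)$ are supported within $\OO(1/t)$ of the jumps. After rescaling, the contribution of each jump converges to one and the same function of its size. Green's formula also gives
\[
\EE(\widetilde U,\widetilde U_0)=\frac{t^2}\pi\int\im\varphi\,dx+\frac t\pi\int(V\varphi'\mathbf 1_\Sigma-V_0)\,dx-\frac1\pi\iint_{\C_+}\big(|\nabla\tilde v|^2-|\nabla\tilde v_0|^2\big)\,dA+o(1).
\]
It follows that $-\EE$ equals the first two terms in Corollary \ref{fixed}, plus
\[
\mathcal D+{\sum}'\big(j_p^2\ln(t\varphi'(p))+f(j_p)\big)-|\beta|^2\ln t-f(|\beta|)+o(1),
\]
for a universal function $f$. By \eqref{example}, $f(j)=j^2(\ln\frac2j+\frac32)$. Substituting this in \eqref{eq:main} and using \eqref{Lb} proves the corollary. \hfill$\square$

\end{document}
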